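\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Pp}{\mathcal{P}^{+}}
\newcommand{\Pm}{\mathcal{P}^{-}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\tr}{\mathrm{Tr}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{An elementary proof of the sharp regularity estimate\\ for fully nonlinear dead-core problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of a theorem of da Silva, Leit\~ao and Ricarte on degenerate or singular elliptic equations with strong absorption,
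$$
F(x,Du,D^2u)+|Du|^{\gamma}\langle\mathfrak b(x),Du\rangle=\lambda_0(x)u^{\mu}\chi_{\{u>0\}}.
$$
It states that non-negative solutions vanish at least to order $\frac{\gamma+2}{\gamma+1-\mu}$ at free boundary points. The proof covers measurable coefficients and all $\gamma>-1$, $0\le\mu<\gamma+1$. It uses no Harnack inequality, H\"older or ABP estimate, covering lemma, regularization, or iteration over scales. Its one tool is the following fact: when a subsolution is touched by cones of varying slope whose vertices lie at a fixed height, the vertex is locally a Lipschitz function of the contact point.
\end{abstract}

\section{Introduction}

\subsection{Statement of the main result}

This note concerns non-negative viscosity solutions of
\begin{equation}\label{eq}
F(x,Du,D^2u)+|Du|^{\gamma}\langle\mathfrak b(x),Du\rangle=\lambda_0(x)u^{\mu}\chi_{\{u>0\}}\quad\text{in}\quad\Omega.
\end{equation}
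Here $\Omega\subset\R^N$ is a bounded domain, $\gamma>-1$, $0\le\mu<\gamma+1$, and $\mathfrak b$ and $\lambda_0$ are bounded. We write $\mathcal P^{\pm}$ for the Pucci operators with constants $0<\lambda\le\Lambda$, and make a single assumption on $F$.

\begin{enumerate}
\item[{\bf(F)}] [{\bf Extremal bounds}] For all $x\in\Omega$, $p\in\R^N\setminus\{0\}$ and $M\in\mathrm{Sym}(N)$,
$$
|p|^{\gamma}\Pm(M)\le F(x,p,M)\le|p|^{\gamma}\Pp(M).
$$
\end{enumerate}
Splitting $M$ into positive and negative parts shows that (F) follows from the ellipticity condition (F1) of \cite{DLR} and the normalization $F(x,p,0)=0$. This normalization is tacit in \cite{DLR} and cannot be omitted (Example \ref{exnorm}). The exponent dictated by scaling is
$$
\kappa:=\frac{\gamma+2}{\gamma+1-\mu}.
$$

\begin{theorem}[{\bf Improved regularity at the free boundary}]\label{main}
Let $u\ge0$ be a viscosity solution of \eqref{eq} with $u(Y_0)=0$. If $\overline{B_R(Y_0)}\subset\Omega$ and $R\|\mathfrak b\|_\infty\le1$, then for all $X\in B_R(Y_0)$
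\begin{equation}\label{local}
u(X)\le\max\left\{\Big(\frac6R\Big)^{\kappa}\sup_{B_R(Y_0)}u,\ C\|\lambda_0\|_\infty^{\frac1{\gamma+1-\mu}}\right\}|X-Y_0|^{\kappa},
\end{equation}
where $C=C(N,\lambda,\Lambda,\gamma,\mu)$. In particular, if $u$ is bounded, $\Omega'\Subset\Omega$ and $Y_0\in\partial\{u>0\}\cap\Omega'$, then for all $X\in\Omega$
\begin{equation}\label{global}
u(X)\le C^{\sharp}\max\left\{1,\ \|u\|_\infty,\ \|\lambda_0\|_\infty^{\frac1{\gamma+1-\mu}}\right\}|X-Y_0|^{\kappa},
\end{equation}
where $C^\sharp=C^\sharp\big(N,\lambda,\Lambda,\gamma,\mu,\|\mathfrak b\|_\infty,\dist(\Omega',\partial\Omega)\big)$.
\end{theorem}

Estimate \eqref{global} contains \cite[Theorem 1.2]{DLR}, the main theorem of that paper. Our contribution is the proof. Beyond calculus and the definition of viscosity solution, it needs only basic properties of Lebesgue measure.

\subsection{Motivation and first insights into the proof}

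The difficult part of Theorem \ref{main} is a flatness property: a bounded non-negative solution with a small right-hand side, which vanishes at one point, is small in a ball of fixed size. In \cite{DLR} this is read off from the Harnack inequality, so the work is done by the Krylov--Safonov theory for degenerate equations. We prove flatness directly.

To see the mechanism, let $v$ be smooth with $\Pp(D^2v)\ge0$. Given a point $y$ with $v(y)<0$, decrease the slope $a$ of the cone $a|\cdot-y|$ until it touches $v$ from above, say at an interior point $x$ and with $a>0$. Then
$$
y=x-\frac{v\,Dv}{|Dv|^2}(x)\qquad\text{and}\qquad D^2v\le\frac{|Dv|^2}{v}\,I\quad\text{at }x.
$$
The equation makes the Hessian bound two-sided. Hence the derivative of $x\mapsto y$ is bounded, \emph{whatever the slope}, and the set of vertices is at most a fixed multiple of the contact set in measure. Each vertex selects its own scale $|x-y|$, which is why no covering argument is needed.

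We apply this twice. For $v=u-\frac12$, it shows that $E=\{u\ge\frac12\}$ has a definite measure if $u$ reaches the value $1$. For $v=-\log(u+\delta)$ minus a constant, the contact points lie in a level strip of bounded width. So every such strip between $E$ and the zero of $u$ has measure at least $c|E|$. When $\delta$ is small, there are too many disjoint strips to fit in a ball.

\subsection{An overview of the method and its connections with earlier work}

Teixeira \cite{T} proved the uniformly elliptic case of Theorem \ref{main} by iterating a flatness lemma. Da Silva, Leit\~ao and Ricarte \cite{DLR} follow this scheme, with the Harnack inequality of D\'avila--Felmer--Quaas \cite{DFQ} and Imbert--Silvestre \cite{IS} as input. Costa and S\'a \cite{CS} allow Hamiltonian terms, using a limiting argument and again a Harnack inequality. For the infinity Laplacian, Chen and Jiang \cite{CJ} recently obtained the analogous bound from a single barrier with a conical peak. That argument does not cover \eqref{eq}: for $N\ge2$, the Laplacian of such a barrier tends to $-\infty$ at the peak.

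The deduction in \cite{DLR} is short once the Harnack inequality is granted, so the relevant comparison is between complete arguments. In \cite{IS}, a measure estimate is obtained through inf-convolution, Alexandrov's theorem and the area formula. A barrier and the growing ink-spots lemma then give an $L^\varepsilon$ estimate by induction. The Harnack inequality is derived from this, and \cite{DLR} iterates it over scales. Mooney \cite{M} removed the covering step for uniformly elliptic equations (see Sen \cite{Sen} for the parabolic case). His proof retains inf-convolution, Alexandrov's theorem, the area formula and an induction on contact sets. Here the whole chain is replaced by one comparison with a quadratic polynomial (Lemma \ref{lip}), one counting argument (Lemma \ref{flat}) and one rescaling.

Several ideas are borrowed. Measuring a contact set through the vertices of test functions is due to Cabr\'e \cite{C} and Savin \cite{S}. Using the equation only where the gradient is large comes from \cite{IS}, which is the closest earlier work in method. The use of the equation to get $C^{1,1}$ control on a contact set appears in \cite[Chapter 3]{CC}. Cones of least slope are familiar from infinity harmonic functions \cite{CEG}. The logarithm is Moser's \cite{Mo}, the counting of disjoint level strips is De Giorgi's \cite{DG}, and rescaling at a weighted maximum is a standard device. What we have not seen elsewhere is the measure estimate obtained by fixing the height of the vertex and varying the slope. In \cite{IS} the test functions are cusps that slide vertically, and it is noted there that the Jacobian bound would fail for cones.

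Section \ref{s2} fixes conventions, Section \ref{s3} proves the estimate for cones, and Section \ref{s4} proves Theorem \ref{main}.

\section{Background}\label{s2}

The operators $\Pp(M)$ and $\Pm(M)$ are the supremum and the infimum of $\tr(AM)$ over symmetric matrices $\lambda I\le A\le\Lambda I$. Thus $\Pp$ is subadditive, $\Pm$ is superadditive, and $\Pm(-M)=-\Pp(M)$. We write $B_r=B_r(0)$.

A function $\varphi$, of class $C^2$ near $x$, \emph{touches $v$ from above} at $x$ if $\varphi\ge v$ near $x$ and $\varphi(x)=v(x)$. Touching from below is defined symmetrically. Solutions are continuous, and we use only the following part of their definition \cite[Definition 2.1]{DLR}. If $\varphi$ touches $u$ from above (resp.\ below) at $x$ and $D\varphi(x)\ne0$, then the left side of \eqref{eq}, evaluated on $\varphi$ at $x$, is at least (resp.\ at most) the right side.

\begin{definition}[{\bf Inequalities for large gradients}]
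We say that $\Pp(D^2v)\ge-|Dv|$ \emph{where} $|Dv|\ge m$ if $\Pp(D^2\varphi(x))\ge-|D\varphi(x)|$ whenever $\varphi$ touches $v$ from above at an interior point $x$ and $|D\varphi(x)|\ge m$. Other lower bounds for $\Pp$ are read in the same way. Upper bounds for $\Pm$ are tested from below.
\end{definition}

We denote Lebesgue outer measure by $|\cdot|$. It is continuous along increasing sequences of sets, and a $K$-Lipschitz map $T:Z\subset\R^N\to\R^N$ satisfies $|T(Z)|\le K^N|Z|$; see \cite[Chapters 1 and 2]{EG}. Two constants are fixed throughout:
$$
L:=\frac{2N\Lambda+1}{\lambda}\ge2,\qquad K:=200L^3.
$$

\section{A measure estimate for cones}\label{s3}

In this section $v\in C(\overline{B_3})$ satisfies
\begin{equation}\label{sub}
\Pp(D^2v)\ge-|Dv|\quad\text{where}\quad|Dv|\ge\tfrac12.
\end{equation}

\begin{definition}[{\bf Contact pairs}]
We call $(x,y)$ a \emph{contact pair} if $y\in B_1$, $0<|x-y|\le1$, and there is a slope $a\ge1$ such that $v\le a|\cdot-y|$ in $B_3$, with equality at $x$. In that case $x\in B_2$ and $v(x)>0$.
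\end{definition}

\begin{remark}[{\bf Finding contact pairs}]\label{find}
Let $y\in B_1$ and $v(y)<0$. The quotient $v/|\cdot-y|$ tends to $-\infty$ at $y$, so it attains its maximum $a$ over $\overline{B_3}\setminus\{y\}$ at some point $x$. If $a\ge\max\{1,\sup v\}$, then $|x-y|=v(x)/a\le1$, and $(x,y)$ is a contact pair.
\end{remark}

\begin{lemma}[{\bf Lipschitz dependence of the vertex}]\label{lip}
Let $(x_1,y_1)$ and $(x_2,y_2)$ be contact pairs, and put $d_i=|x_i-y_i|$. If $K|x_1-x_2|<\min\{d_1,d_2\}$, then
$$
|y_1-y_2|\le K|x_1-x_2|.
$$
\end{lemma}

\begin{proof}
Let $a_1,a_2$ be the slopes, and assume $d_1\le d_2$. Replace $v$ by the function $v(x_1+d_1x)/(a_1d_1)$ on $B_1$, and rescale both cones accordingly. This preserves \eqref{sub}, because $d_1\le1\le a_1$. We now have
$$
x_1=0,\qquad a_1=d_1=v(0)=1,\qquad d_2\ge1,\qquad|x_2|<1/K.
$$
It suffices to prove $|y_1-y_2|\le Kh$ for every $h$ with $|x_2|<h<1/K$.

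The first cone gives $a_2d_2=v(x_2)\le1+h$, so $a_2\le2$. The second gives $1=v(0)\le v(x_2)+a_2h$. Hence $|v(x_2)-1|\le2h$. Let $p_i=a_i(x_i-y_i)/d_i$. From $2d_i|x-y_i|\le d_i^2+|x-y_i|^2$ and $a_i\le2d_i$ we get
$$
v(x)\le v(x_i)+\langle p_i,x-x_i\rangle+|x-x_i|^2\quad\text{in }B_1,\qquad i=1,2.
$$
Write $p_1-p_2=qe$ with $q\ge0$ and $|e|=1$, and let $s=\langle e,x\rangle$. For $g(x):=v(x)-1-\langle p_1,x\rangle$, these two inequalities imply
\begin{equation}\label{two}
g(x)\le|x|^2\qquad\text{and}\qquad g(x)\le h^2-q(s-h)+|x-x_2|^2.
\end{equation}

To bound $q$, set $\rho=4Lh<1$ and compare $g$ in $B_\rho$ with
$$
Q(x):=2|x|^2-Ls(s+\rho).
$$
In $B_\rho$ we have $\Pp(D^2Q)\le4N\Lambda-2L\lambda=-2$ and $|DQ|\le(4+3L)\rho\le\frac12$, so that $\frac12\le|p_1+DQ|\le\frac32$. By \eqref{sub}, the function $g-Q$ has no local maximum in $B_\rho$. It vanishes at the origin, so $Q(x)\le g(x)$ at some $x\in\partial B_\rho$.

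At this point, the first bound in \eqref{two} gives $Ls(s+\rho)\ge\rho^2$. Since $0\le s+\rho\le2\rho$, it follows that $s\ge\rho/(2L)=2h$. The second bound then gives
$$
qh\le h^2+(\rho+h)^2-Q(x)\le2\rho^2+2L\rho^2\le48L^3h^2.
$$
Thus $q\le48L^3h\le\frac12$, and in particular $|p_2|\ge\frac12$. Finally,
$$
y_i=x_i-v(x_i)\frac{p_i}{|p_i|^2}\qquad\text{and}\qquad\left|\frac{p_1}{|p_1|^2}-\frac{p_2}{|p_2|^2}\right|=\frac{q}{|p_1||p_2|}\le2q.
$$
Therefore $|y_1-y_2|\le h+|v(x_2)-1|+2q\,v(x_2)\le3h+4q\le Kh$.
\end{proof}

\begin{corollary}[{\bf Measure estimate}]\label{meas}
Let $Z\subset\R^N$ be measurable. If every $y\in V$ belongs to a contact pair $(x,y)$ with $x\in Z$, then $|V|\le K^N|Z|$.
\end{corollary}

\begin{proof}
Consider the contact pairs in $Z\times V$ with $|x-y|\ge1/j$, and let $V_j$ be the set of their vertices $y$. Partition $\R^N$ into equal cubes of diameter less than $1/(Kj)$. By Lemma \ref{lip}, those pairs whose contact point lies in a given cube define a single-valued $K$-Lipschitz map $x\mapsto y$. Summing over the cubes gives $|V_j|\le K^N|Z|$, and the sets $V_j$ increase to $V$.
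\end{proof}

\section{Improved regularity estimates}\label{s4}

\subsection{Flatness by counting level strips}

\begin{lemma}[{\bf Flatness}]\label{flat}
For each $H\ge1$ there is $\delta=\delta(N,\lambda,\Lambda,H)\in(0,1)$ with the following property. Suppose that $u\in C(\overline{B_3})$, $0\le u\le H$, $u(0)=0$, and
\begin{equation}\label{class}
\Pp(D^2u)\ge-|Du|\quad\text{and}\quad\Pm(D^2u)\le|Du|\qquad\text{where}\quad|Du|\ge\delta/2.
\end{equation}
Then $u<1$ in $B_{1/2}$.
\end{lemma}

\begin{proof}
Take $\delta=e^{-(n+1)L}$, with the integer $n\geq 1$ to be chosen. Suppose that $u(z)\ge1$ for some $z\in B_{1/2}$, and let $E:=\{u\ge\frac12\}\cap B_1$.

\smallskip
\emph{Step 1: $E$ is large.} The function $v=u-\frac12$ satisfies \eqref{sub}. Let $y\in B_{1/(8H)}(z)\setminus E$. Then $|y|<\frac58$ and $v(y)<0$, and the slope in Remark \ref{find} satisfies $a\ge v(z)/|z-y|\ge4H$. We obtain a contact pair $(x,y)$ with $|x-y|=v(x)/a\le\frac14$. Since $|x|<1$ and $v(x)>0$, we have $x\in E$. Corollary \ref{meas} gives $|B_{1/(8H)}(z)\setminus E|\le K^N|E|$, and so
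\begin{equation}\label{large}
|B_{1/(8H)}|\le(1+K^N)|E|.
\end{equation}

\emph{Step 2: $E$ is small.} Let $w=-\log(u+\delta)$. Suppose $\varphi$ touches $w$ from above at a point where $|D\varphi|\ge\frac12$. Then $e^{-\varphi}-\delta$ touches $u$ from below there, with gradient of length $(u+\delta)|D\varphi|\ge\delta/2$. By \eqref{class}, $\Pm(D\varphi\otimes D\varphi-D^2\varphi)\le|D\varphi|$ at that point. This proves
\begin{equation}\label{log}
\Pp(D^2w)\ge\lambda|Dw|^2-|Dw|\quad\text{where}\quad|Dw|\ge\tfrac12.
\end{equation}

Fix $j\in\{1,\dots,n\}$ and now let $v=w-jL$, which satisfies \eqref{sub}. On $E$ we have $v<\log2-L<0$. Since $u\ge0=u(0)$, we also have $\sup v=v(0)=(n+1-j)L\ge1$. For $y\in E$, the slope in Remark \ref{find} satisfies $a\ge v(0)/|y|\ge v(0)$, so there is a contact pair $(x,y)$. Testing \eqref{log} at $x$ with $jL+a|\cdot-y|$ gives
$$
\frac{(N-1)\Lambda a}{|x-y|}\ge\lambda a^2-a,\qquad\text{hence}\qquad0<v(x)=a|x-y|\le\frac{(N-1)\Lambda+1}{\lambda}<L.
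$$
By Corollary \ref{meas},
$$
|E|\le K^N\big|\{jL<w<(j+1)L\}\cap B_2\big|.
$$
These $n$ strips are disjoint, so $n|E|\le K^N|B_2|$. This contradicts \eqref{large} if we choose $n>K^N(1+K^N)(16H)^N$.
\end{proof}

\subsection{A single rescaling: Proof of Theorem \ref{main}}

\begin{proof}[{\bf Proof of Theorem \ref{main}}]
Assume $Y_0=0$. Let $H=7^\kappa$ and take $\delta$ from Lemma \ref{flat}. For $\varepsilon>0$, let
$$
A:=\max_{x\in\overline{B_R}}\frac{u(x)}{(|x|+\varepsilon)^{\kappa}}
$$
be attained at $z$. Put $r=2(|z|+\varepsilon)$, so that $u(z)=A(r/2)^\kappa$. We show that $A$ is at most the maximum appearing in \eqref{local}. Letting $\varepsilon\to0$ then proves \eqref{local}.

If $3r>R$, then $A\le(6/R)^\kappa\sup_{B_R}u$, as required. So suppose that $3r\le R$ and $A>0$, and define $\tilde u(x)=u(rx)/u(z)$ on $\overline{B_3}$. By the choice of $z$,
$$
0\le\tilde u(x)\le(2|x|+1)^\kappa\le H,\qquad\tilde u(0)=0,\qquad\tilde u(z/r)=1,\qquad|z/r|<\tfrac12.
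$$
Hence, by Lemma \ref{flat}, $\tilde u$ does not satisfy \eqref{class}.

Let $\varphi$ touch $\tilde u$ from below at a point where $p:=D\varphi\ne0$. Equation \eqref{eq} and (F) give, at that point,
\begin{equation}\label{scaled}
\Pm(D^2\varphi)\le\left(r\|\mathfrak b\|_\infty+\frac{\theta}{|p|^{\gamma+1}}\right)|p|,
\end{equation}
where
$$
\theta:=\frac{r^{\gamma+2}H^\mu\|\lambda_0\|_\infty}{u(z)^{\gamma+1-\mu}}=\frac{2^{\gamma+2}H^\mu\|\lambda_0\|_\infty}{A^{\gamma+1-\mu}}.
$$
If $\varphi$ touches from above, the same bound holds for $-\Pp(D^2\varphi)$. Recall that $r\|\mathfrak b\|_\infty\le\frac13$ and $\gamma+1>0$. If $\theta\le\frac12(\delta/2)^{\gamma+1}$, the bracket in \eqref{scaled} would be at most $1$ whenever $|p|\ge\delta/2$, and $\tilde u$ would satisfy \eqref{class}. Therefore $\theta>\frac12(\delta/2)^{\gamma+1}$, which yields
$$
A\le C(N,\lambda,\Lambda,\gamma,\mu)\,\|\lambda_0\|_\infty^{\frac1{\gamma+1-\mu}}.
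$$
This proves \eqref{local}.

For \eqref{global}, note that $u$ vanishes at free boundary points, and take
$$
R=\min\left\{\tfrac12\dist(\Omega',\partial\Omega),\ (1+\|\mathfrak b\|_\infty)^{-1}\right\}.
$$
In $B_R(Y_0)$ use \eqref{local}. Outside this ball, $u(X)\le R^{-\kappa}\|u\|_\infty|X-Y_0|^\kappa$. Thus \eqref{global} holds with $C^\sharp=\max\{(6/R)^\kappa,C\}$.
\end{proof}

\begin{example}\label{exnorm}
The normalization $F(x,p,0)=0$ cannot be dropped from the statement. Take $\gamma=0$, $0<\mu<1$, $\mathfrak b=0$, $\lambda_0=1$ and $F(x,p,M)=\tr M-2N+|x|^{2\mu}$. This operator satisfies (F1) and (F2) of \cite{DLR}, and $u=|x|^2$ solves \eqref{eq} in $B_1$. However, $u$ vanishes at the origin only to order $2<\kappa$.
\end{example}

\end{document}
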